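\documentclass[aps,onecolumn,amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}
\newcommand{\eps}{\varepsilon}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\out}{\Psi_{\rm out}}

\begin{document}

\title{Adiabatic Pair Creation in Short Range and Coulomb Fields:\\
Momentum Distribution and Decay Law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An external field which slowly becomes overcritical creates electron-positron pairs. This has been proved for short range fields with a square integrable critical state, but the proof gives neither the momentum of the created particle nor the true decay time. We determine the outgoing wave function in the adiabatic limit $\eps\to0$ for the three dimensional Dirac equation, without assuming spherical symmetry. In the case treated before, the momenta follow a Weibull law on the scale $\eps^{1/5}$ and the decay time is of exact order $\eps^{2/5}$. We also prove pair creation, and give the momentum distribution, for a threshold resonance and for fields with a static Coulomb tail. With the tail the limit law is of Gumbel type and the decay time is of order $\ln^{-2}(1/\eps)$. We discuss what this means for heavy ion and laser experiments.
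\end{abstract}

\maketitle

\section{Introduction}

A slowly growing potential can carry a bound state from the Dirac sea across the spectral gap. If the state escapes into the upper continuum before the potential is reduced again, a free particle and a hole remain \cite{beck,gersh}. This is adiabatic pair creation (APC). Let $\eps$ be the ratio of the Compton time to the time scale of the field. One wants to know, for small $\eps$, how long the escape takes and with which momentum the particle leaves.

Pickl and D\"urr \cite{PD1} computed the line shape in a static overcritical field and estimated heuristically a decay time $\eps^{2/5}$. They left the line shape in the changing field open. In \cite{PD2} they proved that APC occurs with probability one for compactly supported electric potentials whose critical state is square integrable. That proof bounds the decay time from above by $\eps^{1/3}$. For a two-channel model, Cornean, Jensen, Kn\"orr and Nenciu \cite{CJKN} proved the loss of the bound state and a lower bound on the decay time, $\eps^{4/9}$ in the corresponding case. They list as open the case where the critical state is a threshold resonance. Rigorous results on special one dimensional models are in \cite{CJN,fedotov}. None of these works covers the Coulomb tail of an ion.

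We shall find the outgoing wave function up to an error which vanishes in norm (Theorem \ref{t1}). It is governed by the complex time $\sigma(E)$ at which the Dirac operator has a purely outgoing solution of real energy $E$. The energy of the created particle has the asymptotic density
\begin{equation}\label{main}
\frac{\Lambda'(E)}{\eps}\,e^{-\Lambda(E)/\eps},\qquad
\Lambda(E)=2\int_1^E\im\sigma(E')\,dE' .
\end{equation}
This leads to explicit limit laws (Theorems \ref{t2} and \ref{t3}) on the following scales.
\begin{center}
\begin{tabular}{|l|c|c|c|}
\hline
field and critical state & momentum $k$ & limit law & decay time\\
\hline\hline
short range, case of \cite{PD1} & $\eps^{1/5}$ & $k^5$ exponential & $\eps^{2/5}$\\
short range, threshold resonance & $\eps^{1/3}$ & $k^3$ exponential & \\
Coulomb tail & $1/\ln(1/\eps)$ & $1/k$ Gumbel & $1/\ln^{2}(1/\eps)$\\
\hline
\end{tabular}
\end{center}

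Expressions of the form (\ref{main}), and the idea of superposing outgoing solutions over real energies, come from the theory of electron detachment. There they were obtained in solvable models and by formal asymptotics \cite{demkov,solovev,tolstikhin}. A related formal reduction to a compact operator valued symbol is in \cite{buslaev}. Our contribution is the proof for the Dirac equation, through the spectral edge and for all later times, together with the resulting limit laws. We return to the heavy ion literature after the derivation.

\section{Adiabatic Pair Creation}

We use units $\hbar=m=c=1$ and the macroscopic time $s=\eps\tau$. On $L^2(\mathbb R^3,\mathbb C^4)$ consider
\begin{equation}\label{dirac}
i\eps\,\partial_s\psi_s=D_s\psi_s,\qquad D_s=D^0+A_s,\qquad D^0=-i\alpha\cdot\nabla+\beta .
\end{equation}
The subscript of $A_s$ is the time, a dot denotes $\partial_s$, and $r=|\mathbf x|$. The field becomes critical at $s=0$, and we start at some $s_0<0$.

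\medskip\noindent
(A1) $A_s$ is a Hermitian matrix valued function. The map $s\mapsto A_s\in L^\infty$ is smooth and bounded on $[s_0,\infty)$. There are constants $\zeta\ge0$ and $R$ such that $A_s=\zeta/r$ for $r\ge R$.
\medskip

We may take $R$ as large as we like. Put
\[
V=\frac{\zeta}{\max(r,R)},\qquad H=D^0+V,\qquad W_s=A_s-V .
\]
Thus $W_s$ is supported in $r\le R$, and $H=D^0$ in the short range case $\zeta=0$. Let $B$ be the ball $r<R+1$ and $S$ the shell $R<r<R+1$. On $L^2(B)$ define $G(z)=1_B(z-H)^{-1}1_B$. We show below that $G(E):=G(E+i0)$ exists for real $E$ near $1$. The critical states are the solutions of the Lippmann-Schwinger equation at the edge,
\[
\cN=\ker\big(1-G(1)W_0\big).
\]
We do not require that they extend to square integrable functions on $\mathbb R^3$.

\medskip\noindent
(A2) There is a gap-bridge: for $s_0\le s<0$ the operator $D_s$ has an eigenvalue $E_s\in(-1,1)$, continuous in $s$ and of constant multiplicity $n=\dim\cN$, with $E_s\to1$ as $s\uparrow0$. Either $n=1$, or $n=2$ and $A_s$ is purely electric (scalar).

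\medskip\noindent
(A3) The edge is crossed transversally: $\langle\Phi,\dot A_0\Phi\rangle>0$ for $0\ne\Phi\in\cN$.
\medskip

The case $n=2$ is the Kramers degeneracy, which every electric potential has. If $A_s$ is spherically symmetric, all that follows may be read in a single partial wave, where $n=1$. For $A_s=\mu(s)A$ with $A\ge0$ and $\mu(0)=1$, (A3) is the condition $\dot\mu(0)>0$ of \cite{PD2}. That paper needs less smoothness in time and admits higher multiplicities.

Throughout, $\psi_s$ solves (\ref{dirac}), and $\psi_{s_0}$ is a fixed normalized eigenvector with eigenvalue $E_{s_0}$. We call $\Phi\in\cN$ normalized if $\langle\Phi,\dot A_0\Phi\rangle=1$. We write $k^2=z^2-1$ with $\im k\ge0$, and $k>0$ for $z=E>1$. Constants $C$ do not depend on $\eps$.

\subsection{The resolvent at the edge}

We show that $G(z)$ extends norm continuously to a closed upper half disc around $1$. On its real diameter $I$,
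\begin{equation}\label{reg}
\|\partial_E^jG(E)\|\le C|E-1|^{1/2-j},\qquad j=1,2,\quad E\neq1 .
\end{equation}
For $\zeta>0$ we show more: $G$ is $C^1$ on $I$ with bounded second derivative.

For $\zeta=0$ the kernel of $(z-D^0)^{-1}$ is $-(D^0+z)e^{ik|\mathbf x-\mathbf x'|}/4\pi|\mathbf x-\mathbf x'|$. Hence $G$ is analytic in $k$ near $0$, which gives (\ref{reg}), and
\begin{equation}\label{G1}
G=G_0+kG_1+O(k^2),\qquad G_1h=-\frac{i}{4\pi}(1+\beta)\int h\,d^3x .
\end{equation}

For $\zeta>0$ we combine complex scaling with the positivity of the tail, as Wang \cite{wang} did for Schr\"odinger operators. One has
\[
(H-z)(D^0+z-V)=\cL_z:=-\Delta-k^2+U_z,\qquad U_z=2zV-V^2+i\alpha\cdot\nabla V .
\]
Let these operators act on $w=r\psi$, and replace $r$ by $\xi(r)=re^{i\phi(r)}$. Here $\phi$ is smooth, $\phi=0$ for $r\le R+2$, $\phi=\pi/4$ for large $r$, and $0\le r\phi'\le\pi/16$. We mark the deformed operators by a hat. The form of $\xi'\hat\cL_z$ on $H^1$ is
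\[
\mathfrak q_z(\tilde w,w)=\int\Big[\frac{1}{\xi'}\,\partial_r\tilde w^*\partial_rw
+\frac{\xi'}{\xi^2}\,\nabla_\omega\tilde w^*\!\cdot\!\nabla_\omega w
+\xi'\,\tilde w^*\big(U_z(\xi)-k^2\big)w\Big]d\omega\,dr .
\]
The coefficients $1/\xi'$, $\xi'/\xi^2$ and $2\xi'V(\xi)$ have arguments in $[-5\pi/16,\pi/16]$. For $z\ne1$ in the half disc, $-e^{i\pi/4}k^2$ has argument in $[-3\pi/4,\pi/4]$. So for each such $z$ all four lie in a sector of opening at most $13\pi/16$.

The remaining coefficients are $2(z-1)V$, $V^2$, $\nabla V$ and the compactly supported $(\xi'-e^{i\pi/4})k^2$. They are bounded by $(CR^{-1}+C_R|z-1|)V$. Taking $R$ large and then the disc small we obtain
\[
C|\mathfrak q_z(w,w)|\ge\|\psi\|_*^2+|k|^2\|\psi\|^2,\qquad
\|\psi\|_*^2=\|\nabla\psi\|^2+\|V^{1/2}\psi\|^2 ,
\]
with an absolute constant $C$. By the Lax-Milgram lemma $\hat\cL_z$ is invertible, and the inverse is analytic near each such $z$.

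Let $\mu=\min(\max(r,R),M)^j$ with $j=0,1,2$. Since $|\mu'/\mu|\le2(V/\zeta R)^{1/2}$, the numbers $\mathfrak q_z(\mu^2w,w)$ and $\mathfrak q_z(\mu w,\mu w)$ differ by at most $CR^{-1/2}\|\mu\psi\|_*^2$. For large $R$ and $\psi=\hat\cL_z^{-1}f$ this gives $\|\mu\psi\|_*\le C\|V^{-1/2}\mu f\|$. Letting $M\to\infty$,
\[
\|(1+r)^{j-1/2}\psi\|+\|\psi\|_{H^1(B)}\le C\|(1+r)^{j+1/2}f\| ,
\]
uniformly in $z$. The first two $z$-derivatives of $\hat\cL_z^{-1}$ consist of at most three factors $\hat\cL_z^{-1}$ and bounded multiplications. So $\hat\cL_z^{-1}$ and these derivatives are uniformly bounded from $L^2(B)$ to $H^1(B)$.

It remains to check that
\begin{equation}\label{ident}
G(z)=-1_B(D^0+z-V)\hat\cL_z^{-1}1_B .
\end{equation}
Let $z<1$ be real and not an eigenvalue of $H$, and let $f\in L^2(B)$. Then $(\hat D^0+z-\hat V)\hat\cL_z^{-1}f$ is an $L^2$ solution of $(\hat H-z)u=f$. Outside $B$ each of its partial waves solves an analytic ordinary differential equation along the contour. The solutions behave like powers of $\xi$ times $e^{\pm|k|\xi}$, so the same solution decays on the rays $\arg\xi=\pi/4$ and $\arg\xi=0$. Continuing it to the real axis proves (\ref{ident}) for these $z$, and analyticity proves it in the half disc. This establishes our claims.

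In both cases $G(E)$ is compact, being a norm limit of compact operators. No eigenfunction of $H$ vanishes on $B$, by the radial equations. As $G$ is bounded, $H$ has no eigenvalue in $I$. By Stone's formula the spectral measure of $H$ on $I$, cut off to $B$, has the density
\[
\rho(E)=\frac{G(E)^*-G(E)}{2\pi i}\ge0,\qquad \rho(E)=0\ \text{ for }E\le1 .
\]
We shall shrink $I$ when necessary.

\subsection{Outgoing solutions and complex time}

For small complex $\sigma=\sigma_1+i\sigma_2$ define $W_\sigma=\sum_{j=0}^4(i\sigma_2)^jW^{(j)}_{\sigma_1}/j!$, where $W^{(j)}_s=\partial_s^jW_s$. Then
\begin{equation}\label{Q}
W_s-W_\sigma=(s-\sigma)\,Q(s,\sigma)
\end{equation}
with $Q$ of class $C^3$ in $(s,\sigma_1,\sigma_2)$. To see this, expand $W_s$ around $\sigma_1$ and put $t=s-\sigma_1$. The differences $t^j-(i\sigma_2)^j$ are divisible by $t-i\sigma_2$. The remainder contributes a smooth multiple of $t^5/(t-i\sigma_2)$, which is homogeneous of degree four and hence $C^3$.

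We now solve $u=G(E)W_\sigma u$ for $\sigma$ and $u$. Regard $T=1-GW_\sigma$ as a function of $\sigma$ and of a bounded operator $G$, near the base point $(0,G(1))$. At that point $T$ is Fredholm of index zero with kernel $\cN$. Since $G(1)$ is self-adjoint, the orthogonal complement of its range is $W_0\cN$. Hence, nearby, each $\Phi\in\cN$ determines a unique $u(\Phi)$ with orthogonal projection $\Phi$ on $\cN$ and with $Tu(\Phi)\in W_0\cN$. It is linear in $\Phi$ and smooth in $(\sigma,G)$. Every element of $\ker T$ has this form.

Fix a normalized $\Phi_1$ and put $u_1=u(\Phi_1)$. If $n=1$, the equation $Tu_1=0$ is equivalent to the vanishing of $m=\langle W_0\Phi_1,Tu_1\rangle$.

If $n=2$, let $K$ be time reversal. It is antiunitary with $K^2=-1$, and it conjugates $G(E)$ and $W_\sigma$ into their adjoints. Therefore, for $G=G(E)$, the bilinear form $\langle Ku,W_\sigma Tu'\rangle$ is antisymmetric. Put $u_2=u(K\Phi_1)$ and $m=-\langle Ku_2,W_\sigma Tu_1\rangle$. If $m=0$, the form vanishes on the span of $u_1,u_2$. Near the base point the two functionals $\langle Ku_i,W_\sigma\,\cdot\,\rangle$ separate the points of $W_0\cN$. So $m=0$ is equivalent to $Tu_1=Tu_2=0$.

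In both cases, at the base point,
\[
dm=-d\sigma-\langle W_0\Phi_1,dG\;W_0\Phi_1\rangle .
\]
By the real implicit function theorem, $m=0$ defines a unique smooth function $\sigma=\Sigma(G)$. We put $\sigma(E)=\Sigma(G(E))$. For $\Phi\in\cN$ we obtain $u_E$ and $h_E$, linear in $\Phi$, with
\begin{equation}\label{sturm}
u_E=G(E)h_E,\qquad h_E=W_{\sigma(E)}u_E,\qquad \sigma(1)=0,\qquad u_{E=1}=\Phi .
\end{equation}
The functions $\sigma,u,h$ inherit the bounds (\ref{reg}). Taking the imaginary part of $\langle h_E,u_E\rangle=\langle h_E,G(E)h_E\rangle$ gives
\begin{equation}\label{imsigma}
N(E)\im\sigma(E)=\pi\langle h_E,\rho(E)h_E\rangle,\qquad
N(E)=\Big\langle u_E,\Big(\dot W_{\sigma_1}-\frac{\sigma_2^2}{6}W^{(3)}_{\sigma_1}\Big)u_E\Big\rangle .
\end{equation}
For normalized $\Phi$ we have $N(E)\to1$ as $E\to1$. Hence $\im\sigma\ge0$, and $\sigma$ is real for $E\le1$.

For $E<1$ the function $\varphi_E=(E-H)^{-1}h_E$ equals $u_E$ on $B$ and solves $D_{\sigma(E)}\varphi_E=E\varphi_E$. Differentiating this equation gives
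\begin{equation}\label{HF}
\sigma'(E)N(E)=\|\varphi_E\|^2\ge\|u_E\|^2 .
\end{equation}
By (A2), $\ker T$ has dimension $n$ at $(s,G(E_s))$. Thus $\sigma(E_s)=s$ for small $s<0$, and $\Phi\mapsto\varphi_{E_s}$ maps $\cN$ onto the eigenspace of $D_s$.

\subsection{The outgoing flux}

We need the behavior of $\im\sigma$ for $E\downarrow1$. Let $\Phi$ be normalized. By Green's identity, $2\pi\langle h_E,\rho h_E\rangle$ is the flux of $u_E$ through any sphere in $S$. In $S$ the radial part $y=(y_1,y_2)$ of a partial wave with Dirac quantum number $\kappa$ solves \cite{thaller}
\[
y'=\Big(M_0+\frac{M_1}r\Big)y,\qquad
M_0=\begin{pmatrix}0&E+1\\1-E&0\end{pmatrix},\quad
M_1=\begin{pmatrix}-\kappa&-\zeta\\ \zeta&\kappa\end{pmatrix},
\]
and its flux is $2\im(\bar y_1y_2)$. Each partial wave of $u_E$ is a multiple of the outgoing solution, which is the limit of the $L^2$ solution for $\im z>0$. Let $p_\kappa(E)$ be the flux of that solution divided by $\int_R^{R+1}|y|^2dr$. With $\Pi_\kappa$ the projection on the $\kappa$ waves, (\ref{imsigma}) becomes
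\begin{equation}\label{flux}
2N(E)\im\sigma(E)=\sum_\kappa p_\kappa(E)\,\|\Pi_\kappa u_E\|^2_{L^2(S)} .
\end{equation}

Choose $\gamma$ with $\gamma^2=\kappa^2-\zeta^2$ and $\kappa\re\gamma\ge0$. Put $\lambda=\zeta/(\kappa+\gamma)$, so that $|\lambda|\le1$. The row $(1,\lambda)$ is a left eigenvector of $M_1$ with eigenvalue $-\gamma$. Moreover $M_0^2=-k^2$, $M_1^2=\gamma^2$ and $M_0M_1+M_1M_0=2\zeta E$. Hence $w=y_1+\lambda y_2$ obeys
\[
w'+\frac\gamma rw=(E+1)y_2-(E-1)\lambda y_1,\qquad
w''=\Big(\frac{\nu(\nu+1)}{r^2}+\frac{2\eta k}{r}-k^2\Big)w .
\]
Here $\eta=\zeta E/k$, and $\nu\in\{\gamma,-1-\gamma\}$ is chosen with $\re\nu\ge-1/2$. The map $y\mapsto(w,w'+\gamma w/r)$ and its inverse are bounded uniformly in $\kappa$ and $E$.

The outgoing solution of this Coulomb equation is (\cite{DLMF}, Secs. 13.4 and 33.2)
\[
w(r)=r^{\nu+1}e^{ikr}\int_0^\infty e^{-rt}\,t^{\nu+i\eta}(t-2ik)^{\nu-i\eta}\,dt .
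\]
As $r\to\infty$, $|w|$ tends to $a_\kappa=|(-2ik)^{\nu-i\eta}\Gamma(\nu+1+i\eta)|$, and $y_2/y_1\to ik/(E+1)$. So the flux is $ka_\kappa^2(1+O(k))$, uniformly in $\kappa$.

Now let $k\to0$ at fixed $\kappa$. For $\zeta>0$ we have $|(1-2ik/t)^{-i\eta}|\le e^{-2\zeta/|t-2ik|}$, and for $\zeta=0$ the number $\nu$ is a nonnegative integer. In either case dominated convergence shows that $w$ converges in $C^1([R,R+1])$ to
\[
r^{\nu+1}\int_0^\infty e^{-rt-2\zeta/t}\,t^{2\nu}dt\not\equiv0 .
\]
For $\zeta=0$ we have $a_\kappa=(2k)^\nu\nu!$. For $\zeta>0$, Stirling's formula gives $ka_\kappa^2\sim2\pi\zeta(2\zeta)^{2\re\nu}e^{-2\pi\eta}$. Thus, with constants $p^0_\kappa>0$,
\begin{equation}\label{pen}
p_\kappa(E)\sim p_\kappa^0\,k^{2\nu+1}\quad(\zeta=0),\qquad
p_\kappa(E)\sim p_\kappa^0\,e^{-2\pi\zeta/k}\quad(\zeta>0).
\end{equation}

We also use unique continuation \cite{jerison}: an $H^1_{\rm loc}$ solution of $|\alpha\cdot\nabla\Phi|\le C|\Phi|$ on a connected open set is zero if it vanishes on an open subset. So $\Phi$ does not vanish identically on $S$.

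\emph{Coulomb tail.} To sum (\ref{flux}) we need a bound uniform in $\kappa$. All but finitely many $\kappa$ have real $\nu\ge0$. For these take the regular Coulomb function
\[
F(r)=\frac{2^\nu e^{-\pi\eta/2}|\Gamma(\nu+1+i\eta)|}{\Gamma(2\nu+2)}\,(kr)^{\nu+1}e^{-ikr}\,{}_1F_1(\nu+1-i\eta;2\nu+2;2ikr).
\]
At infinity it is a sine of amplitude one, so $|Fw'-F'w|=ka_\kappa$. The hypergeometric series is bounded by $e^{2k|r|(1+\eta)}$, and $|\Gamma(\nu+1+i\eta)|\le C|\nu+1+i\eta|^{\nu+1/2}e^{-\pi\eta/2}$ (\cite{DLMF}, 5.6.9). Applying this for complex $r$ near $[R,R+1]$ and using Cauchy's estimate, we find on that interval
\[
|F|+|F'|\le\frac{C^{\nu+1}(\nu+1)^{\nu+1/2}}{\Gamma(2\nu+2)}\,k^{1/2}e^{-\pi\eta}\le\frac{C}{\nu+1}\,k^{1/2}e^{-\pi\eta}.
\]
Since $|w|+|w'|\le C(\nu+1)|y|$, the Wronskian gives $ka_\kappa^2\le Ce^{-2\pi\eta}|y(r)|^2$. Hence $p_\kappa\le Ce^{-2\pi\zeta/k}$ for all $\kappa$. As $u_E\to\Phi$ in norm, we may pass to the limit in (\ref{flux}):
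\begin{equation}\label{gamow}
\im\sigma(E)\sim c\,e^{-2\pi\zeta/k},\qquad c=\frac12\sum_\kappa p^0_\kappa\|\Pi_\kappa\Phi\|^2_{L^2(S)}\in(0,\infty).
\end{equation}

\emph{Short range.} Let $P_+(\mathbf k)$ be the free projection on positive energy and $\tilde h$ the unitary Fourier transform of $h$. Then (\ref{imsigma}) reads
\[
N\im\sigma=\pi kE\,\|Y_k\|^2_{L^2(S^2)},\qquad Y_k(\omega)=P_+(k\omega)\,\tilde h_E(k\omega).
\]
The function $k\mapsto Y_k$ is smooth for $k\ge0$. By (\ref{flux}) and (\ref{pen}) it does not vanish to infinite order at $k=0$. So there are an integer $l\ge0$ and $Y\ne0$ with
\begin{equation}\label{wigner}
Y_k=k^lY+O(k^{l+1}),\qquad \im\sigma(E)\sim c\,k^{2l+1},\qquad c=\pi\|Y\|^2 .
\end{equation}
The numbers $l$ and $c$ do not depend on $\Phi$, because $\sigma$ does not. On all of $\mathbb R^3$ the critical state is
\[
(1-D^0)^{-1}A_0\Phi=-\frac{1+\beta}{4\pi r}\int A_0\Phi\,d^3x+O(r^{-2}).
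\]
Hence $l=0$ exactly when it is not square integrable, that is, for a threshold resonance.

If $l\ge1$, then $G_1W_0\cN=0$ by (\ref{G1}). So for $G=G_0+kG_1$ the solution is still $\sigma=0$, $u=\Phi$. It follows that $h_E=A_0\Phi+O(k^2)$. It also follows that, for real and for imaginary $k$, $\sigma$ is $k^2$ times one smooth function of $(\re k,\im k)$. In particular $l=1$ exactly when $P_+\widetilde{A_0\Phi}$ vanishes to first order and no further, which is the case considered in \cite{PD1}.

For $l\ge1$, and for $\zeta>0$, we have thus shown that $\sigma$ is $C^1$ across the edge. By (\ref{HF}),
\begin{equation}\label{b}
b:=\sigma'(1)=\lim_{s\uparrow0}1/\dot E_s>0 .
\end{equation}
In all cases $\im\sigma(E)>0$ for $E>1$ in $I$.

\subsection{Propagation through the edge}

Let $\Theta(E)=\int_1^E\sigma$, so that $2\im\Theta=\Lambda\ge0$. Define
\[
\cI[a](s)=\frac1{\sqrt{2\pi\eps}}\int e^{i(\Theta(E)-Es)/\eps}\,a(E)\,dE .
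\]
Call a function $a:I\to L^2(B)$ admissible if it is continuous, vanishes near the ends of $I$ and obeys the bounds (\ref{reg}). Then $\cI[a]$ is integrable in $s$ by the Hausdorff-Young inequality, because $a'\in L^{3/2}$.

We need three estimates for admissible $a$, small $\delta>0$ and $\eps\le\delta$:
\begin{align}
\int_{-\delta}^{\delta}\|\cI[a'](s)\|\,ds&\le C\delta^{1/4},\label{e1}\\
\|\cI[a](s)\|&\le C_\delta\,\eps/|s|\qquad(s\ge\delta),\label{e2}\\
\|\cI[a](s)\|&\le C_\delta\,\eps^{3/2}d^{-1/2}s^{-2}\qquad(s\ge\delta,\ a=0\text{ on }E\le1+d).\label{e3}
\end{align}
Estimate (\ref{e2}) also holds for $s\le-\delta$ if $a=0$ on $E\le E_{-\delta/2}$. The constants depend on $a$ only through $\sup\|a\|$ and the bounds (\ref{reg}).

For (\ref{e1}), split $a'$ smoothly into a piece supported in $|E-1|\le2\eps$ and pieces $a_d$ supported in $d/2\le|E-1|\le2d$, where $d=2\eps,4\eps,\dots$ The transform of the first piece is bounded, so it contributes $C\delta$. On the support of $a_d$ we have $|\sigma|\le Cd^{1/2}$. Plancherel's theorem therefore gives for $F_d=\cI[a_d]$
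\[
\|F_d\|_{L^2(ds)}\le C,\qquad \|sF_d\|_{L^2(ds)}\le C(d^{1/2}+\eps/d).
\]
We use the Schwarz inequality and Carlson's inequality $\|F\|_{L^1}^2\le C\|F\|_{L^2}\|sF\|_{L^2}$ to get
\[
\int_{-\delta}^\delta\|F_d\|\,ds\le C\min\big\{\delta,\ d^{1/2}+\eps/d\big\}^{1/2}
\le C\delta^{1/4}\big(d^{1/8}+(\eps/d)^{1/4}\big).
\]
The sum over $d$ proves (\ref{e1}).

For (\ref{e2}) and (\ref{e3}), use a smooth cutoff depending only on $\delta$ to split $a$ into two parts. The first is supported where $E\le1$ or $|\sigma|\le\delta/2$. The second is supported in $E>1$, away from the edge. On the second part $\Lambda\ge1/C_\delta$, so integrating $e^{-iEs/\eps}$ twice by parts gives $s^{-2}$ times a factor exponentially small in $1/\eps$.

On the first part $|\sigma-s|\ge|s|/2$, because $\sigma\le0$ for $E\le1$. The same holds for $s\le-\delta$ under the stated support condition. With $\mathcal Da=\partial_E(a/(\sigma-s))$ we have
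\[
\cI[a]=i\eps\,\cI[\mathcal Da],\qquad
\|\mathcal D^ja\|\le C_\delta|s|^{-j}|E-1|^{1/2-j}\quad(j=1,2).
\]
A second integration by parts gives (\ref{e3}). For (\ref{e2}) we perform it only on $|E-1|\ge\eps$. The interval $|E-1|\le\eps$ contributes $C_\delta\eps/|s|$. The boundary terms and the remaining integral contribute $C_\delta\eps/s^2$.

\emph{The approximate solution.} Fix a smooth cutoff $\chi$ with $0\le\chi\le1$, supported inside $I$ and equal to one near $E=1$. For $\Phi\in\cN$ put
\[
f_s=\cI[\chi h](s),\qquad
\Psi_s=\frac1{i\eps}\int_{-\infty}^se^{-iH(s-t)/\eps}f_t\,dt .
\]
Insert a factor $e^{-\delta'(s-t)/\eps}$ and let $\delta'\downarrow0$. By (\ref{sturm}) this shows
\begin{equation}\label{local}
1_B\Psi_s=\cI[\chi Gh](s)=\cI[\chi u](s).
\end{equation}
So $\Psi_s$ is a mild solution of (\ref{dirac}) with the additional source $f_s-W_s\Psi_s$. By (\ref{Q}) and one integration by parts, this source equals
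\[
\cI\big[(\sigma-s)\chi Q(s,\sigma)u\big](s)=i\eps\,\cI\big[\partial_E\big(\chi Q(s,\sigma)u\big)\big](s).
\]
Write $Q(s,\sigma)=Q(0,\sigma)+\int_0^s\partial_tQ(t,\sigma)\,dt$. Both $\chi Q(0,\sigma)u$ and $\chi\,\partial_tQ(t,\sigma)u$ are admissible, uniformly in $t$. Let $U(s,t)$ be the unitary propagator of (\ref{dirac}). Duhamel's formula and (\ref{e1}) give
\begin{equation}\label{middle}
\sup_{|s|\le\delta}\|\Psi_s-U(s,-\delta)\Psi_{-\delta}\|\le C\delta^{1/4}\|\Phi\| ,
\end{equation}
with $C$ independent of $\delta$ and $\eps$.

\emph{Before the crossing.} Take $\delta$ so small that $\chi=1$ near $[E_{-\delta},1]$. Split $\chi=\chi_1+\chi_2$ smoothly, with $\chi_1$ supported in $E<1$ and $\chi_2$ in $E>E_{-\delta/2}$. Split $f$ and $\Psi$ accordingly.

Then $\Psi^{(1)}_s=\cI[\chi_1\varphi](s)$ has a smooth amplitude and a real phase. At $s=-\delta$ the only stationary point is $E=E_{-\delta}$. By stationary phase, $\Psi^{(1)}_{-\delta}$ equals $\sigma'(E)^{-1/2}\varphi_E$, up to a phase factor and an error $O_\delta(\eps)$. By (\ref{HF}) this vector has squared norm $N(E_{-\delta})$.

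For the other part, $\partial_s\|\Psi^{(2)}_s\|^2=\frac2\eps\im\langle\Psi^{(2)}_s,f^{(2)}_s\rangle$, and $f^{(2)}_s$ is supported in $B$. So (\ref{local}) and (\ref{e2}) give
\[
\|\Psi^{(2)}_{-\delta}\|^2\le\frac2\eps\int_{-\infty}^{-\delta}\|\cI[\chi_2u]\|\,\|\cI[\chi_2h]\|\,ds\le C_\delta\,\eps .
\]

On $[s_0,-\delta]$ the eigenvalue is isolated. By the adiabatic theorem with a gap \cite{teufel}, $\psi_{-\delta}$ equals a normalized eigenvector independent of $\eps$, up to a phase factor and $O_\delta(\eps)$. Choose $\Phi=\Phi^\delta$ such that $\sigma'^{-1/2}\varphi_{E_{-\delta}}$ is that eigenvector. Then $N(E_{-\delta})=1$, so $\Phi^\delta$ stays bounded and becomes normalized as $\delta\to0$. By (\ref{middle}) there are real $\vartheta$, depending on $\eps$ and $\delta$, with
\begin{equation}\label{window}
\limsup_{\eps\to0}\ \sup_{|s|\le\delta}\|\psi_s-e^{i\vartheta}\Psi_s\|\le C\delta^{1/4}.
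\end{equation}

\emph{After the crossing.} For admissible $a$ define
\begin{equation}\label{out}
J[a]=\frac1{i\eps}\int_{-\infty}^{\infty}e^{iHt/\eps}\,\cI[a](t)\,dt,\qquad \out=J[\chi h].
\end{equation}
Writing $F(H)$ as a Fourier integral shows $F(H)J[a]=J[Fa]$ for $F\in C_c^\infty$. So $J[a]$ lies in the spectral subspace of $H$ belonging to $I$. By Fourier inversion,
\[
1_Be^{-iHs/\eps}J[a]=-2\pi i\,\cI[\rho a](s),
\]
and the spectral measure of $H$ in the state $J[a]$ has density $\frac{2\pi}\eps e^{-\Lambda/\eps}\langle a,\rho a\rangle$. For $\out$, by (\ref{imsigma}), this density is
\begin{equation}\label{dens}
\chi(E)^2N(E)\,\frac{\Lambda'(E)}\eps\,e^{-\Lambda(E)/\eps}.
\end{equation}
In particular $\|\out\|\le C\|\Phi\|$.

The difference $\Xi_s=e^{-iHs/\eps}\out-\Psi_s$ tends to zero as $s\to\infty$, and $1_B\Xi_s=-\cI[\chi G^*h](s)$. The argument used for $\Psi^{(2)}$, now on $[\delta,\infty)$, gives $\|\Xi_\delta\|^2\le C_\delta\eps$.

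It remains to exclude recapture. Let $d=\eps^{3/4}$, and let $\chi_d$ be a smooth step rising from $0$ at $1+d$ to $1$ at $1+2d$, obtained by rescaling a fixed step. Put $\Psi'=J[\chi_d\chi h]$. Since $\im\sigma\le C|E-1|^{1/2}$,
\[
\|\out-\Psi'\|^2\le C\Lambda(1+2d)/\eps\le Cd^{3/2}/\eps=C\eps^{1/8}.
\]
Since $\|\rho\|\le C|E-1|^{1/2}$, the function $\chi_d\chi\rho h$ is admissible uniformly in $d$. Cook's argument and (\ref{e3}) give, for all $s\ge\delta$,
\[
\|U(s,\delta)e^{-iH\delta/\eps}\Psi'-e^{-iHs/\eps}\Psi'\|
\le\frac C\eps\int_\delta^\infty\|1_Be^{-iHt/\eps}\Psi'\|\,dt\le C_\delta(\eps/d)^{1/2}=C_\delta\,\eps^{1/8}.
\]

Together with (\ref{window}) we have shown, for $\out$ built from $\Phi^\delta$,
\[
\limsup_{\eps\to0}\ \sup_{s\ge\delta}\|\psi_s-e^{i\vartheta}e^{-iHs/\eps}\out\|\le C\delta^{1/4}.
\]
Choose a sequence $\delta\to0$ along which $\Phi^\delta$ converges to a normalized $\Phi$. Replacing $\Phi^\delta$ by $\Phi$ changes $\out$ by at most $C\|\Phi^\delta-\Phi\|$. Finally, $\Lambda>0$ for $E>1$, so (\ref{dens}) concentrates at the edge, where $\chi^2N\to1$. We have proved:

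\begin{theorem}\label{t1}
Assume (A1)--(A3). There are a normalized $\Phi\in\cN$, independent of $\eps$, and real numbers $\vartheta_\eps$ such that, for every $s_1>0$ and with $\out$ from (\ref{out}),
\[
\lim_{\eps\to0}\ \sup_{s\ge s_1}\big\|\psi_s-e^{i\vartheta_\eps}e^{-iHs/\eps}\out\big\|=0 .
\]
For $s\ge s_1$ the distribution of the energy $H$ in the state $\psi_s$ differs by $o(1)$ in total variation from the density (\ref{main}) on $I\cap(1,\infty)$.
\end{theorem}

Thus the particle reaches the upper continuum with probability tending to one. Its energy concentrates in a shrinking interval $(1,1+o(1))$, so $\psi_s$ tends weakly to zero for each $s>0$. A bound state which later returns from the continuum is therefore empty, whatever the further course of the field.

\subsection{Momentum distribution and decay time}

We first follow the decay. Let $l\ge1$ or $\zeta>0$, so that (\ref{b}) holds and $\re\sigma'\ge b/2$ on $I$. Extend $E_s$ to small $s\ge0$ by $\re\sigma(E_s)=s$.

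The integral (\ref{local}) has the real phase $(\re\Theta-Es)/\eps$, with monotone derivative, and the amplitude $\chi e^{-\Lambda/2\eps}u_E$. The amplitude has bounded variation, uniformly in $\eps$. By van der Corput's first derivative test (\cite{stein}, Ch. VIII), the region $|E-E_s|\ge M\sqrt\eps$ contributes $O(1/M)$.

By (\ref{gamow}) and (\ref{wigner}) we have $\Lambda'\le C\Lambda^{3/5}$, and hence $|\partial_Ee^{-\Lambda/2\eps}|\le C\eps^{-2/5}$. So on $|E-E_s|\le M\sqrt\eps$ the amplitude is constant and the phase quadratic, up to $o(1)$. Letting $\eps\to0$ and then $M\to\infty$ leaves a Fresnel integral:
\[
\|1_B\Psi_s\|^2=\frac{\|u_{E_s}\|^2}{\re\sigma'(E_s)}\,e^{-\Lambda(E_s)/\eps}+o(1),
\]
uniformly in $|s|\le\delta$. Now use (\ref{window}) and let $\delta\to0$. For any times $s=s(\eps)\to0$ we get
\begin{equation}\label{decay}
\|1_B\psi_s\|^2=P_B\,e^{-\Lambda(E_s)/\eps}+o(1),\qquad P_B=\|\Phi\|^2_{L^2(B)}/b>0 .
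\end{equation}
By (\ref{HF}), $P_B$ is the limit as $s\uparrow0$ of the probability of finding the bound particle in $B$.

In the short range case the definition (\ref{out}) gives
\[
|\widetilde\Psi_{\rm out}(k\omega)|^2=\frac{2\pi}\eps\,\chi^2e^{-\Lambda/\eps}\,|Y_k(\omega)|^2,
\qquad \Lambda\sim\frac{2c}{2l+3}\,k^{2l+3}.
\]
Rescale $k$ so that $\Lambda/\eps$ is of order one. By (\ref{wigner}) the density converges pointwise to a probability density. The total mass tends to one, so by Scheff\'e's lemma it converges in $L^1$. Theorem \ref{t1} and (\ref{decay}), with $s\sim bk^2/2$, yield:

\begin{theorem}\label{t2}
Assume (A1)--(A3) with $\zeta=0$. Let $l,c,Y$ be as in (\ref{wigner}), and put
\[
k_\eps=\Big(\frac{(2l+3)\,\eps}{2c}\Big)^{1/(2l+3)} .
\]
For every $s>0$ the density of the rescaled momentum $\mathbf k/k_\eps=p\,\omega$ in the state $\psi_s$ converges in $L^1(\mathbb R^3)$ to
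\begin{equation}\label{weibull}
(2l+3)\,p^{2l}\,e^{-p^{2l+3}}\,\frac{|Y(\omega)|^2}{\|Y\|^2}.
\end{equation}
This includes the threshold resonance, $l=0$. If $l\ge1$, put $s_d=bk_\eps^2/2$. Then for $x\ge0$
\[
\lim_{\eps\to0}\|1_B\psi_{xs_d}\|^2=P_B\exp\big(-x^{\,l+3/2}\big).
\]
\end{theorem}

For $l=1$ the exact exponent is thus the heuristic $2/5$ of \cite{PD1}, and the bound $\eps^{1/3}$ of \cite{PD2} is not sharp. The line shape, however, differs from the static one. At the time $s_d$ the static resonance of \cite{PD1} has a width of order $k_\eps^2$. The true line (\ref{weibull}) has a width of order $k_\eps$, since the resonance sweeps through the whole range while it decays.

For $\zeta>0$ we measure the momentum by $k=\sqrt{E^2-1}$, its value far from the charge. Integrating (\ref{gamow}) gives, with $X=2\pi\zeta/k$,
\[
\Lambda\sim\frac{c}{\pi\zeta}\,k^3e^{-2\pi\zeta/k}=8\pi^2\zeta^2c\,X^{-3}e^{-X}.
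\]
By Theorem \ref{t1} the probability of a momentum larger than $k$ is $e^{-\Lambda/\eps}+o(1)$. Since $\sigma''$ is bounded, $s=\frac b2k^2(1+O(k^2))$ at $E=E_s$, that is, $X=\pi\zeta\sqrt{2b/s}+O(k)$. With (\ref{decay}) we conclude:

\begin{theorem}\label{t3}
Assume (A1)--(A3) with $\zeta>0$. Let $c$ be as in (\ref{gamow}), and put
\[
X_\eps=\ln\frac1\eps-3\ln\ln\frac1\eps+\ln(8\pi^2\zeta^2c).
\]
For every $s>0$ and real $x$, the momentum in the state $\psi_s$ obeys
\[
\lim_{\eps\to0}{\rm Prob}\Big(k\ge\frac{2\pi\zeta}{X_\eps+x}\Big)=\exp(-e^{-x}).
\]
At the time $s=2\pi^2\zeta^2b/(X_\eps+x)^2$ the probability $\|1_B\psi_s\|^2$ tends to $P_B\exp(-e^{-x})$.
\end{theorem}

\section{Experiments}

\subsection{Heavy Ion Collisions}

After charge conjugation the created positron moves in the repulsive field of the nuclei, with $\zeta=(Z_1+Z_2)e^2$. In the monopole approximation this field is averaged over angles, and it then equals $\zeta/r$ outside a ball containing both nuclei. For smooth charge distributions and trajectories, (A1) holds on every finite macroscopic time interval. Theorem \ref{t3} therefore applies to a level which dives transversally. The two-center potential also has time dependent multipoles of unbounded range, and our proof covers these only if they are cut off at a fixed radius.

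The suppression of the static width by the Coulomb barrier is well known \cite{zeldovich}. It is customary to estimate the spontaneous yield by integrating that width along the trajectory \cite{popov,peitz,telnov}. Equations (\ref{main}) and (\ref{decay}) are rigorous counterparts of this rule in the adiabatic limit. They show a line at $k\approx2\pi\zeta/\ln(1/\eps)$ whose relative width is of order $1/\ln(1/\eps)$. So the line becomes sharp, unlike the short range line (\ref{weibull}).

In \cite{PD1} the short range decay time was used to argue that collisions with $\eps\approx10^{-1}$ create pairs with probability near one. Theorem \ref{t3} shows that this time scale does not apply to ions. The probability does tend to one, but the field must stay overcritical for a macroscopic time of order $\ln^{-2}(1/\eps)$, which exceeds every positive power of $\eps$. For two uranium nuclei $2\pi\zeta\approx8.4$, so that the regime $k\ll1$ requires $\ln(1/\eps)\gg8$. Actual collisions are far from it. This agrees with the small spontaneous probability, about $3\times10^{-3}$, which Telnov et al. \cite{telnov} estimate for head-on uranium collisions. Our theorems are limit statements and give no error bound at such values of $\eps$.

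\subsection{Laser-Pair-Creation}

Pickl and D\"urr proposed to make an ion overcritical with the magnetic field of a laser \cite{PD1}. Our assumptions admit vector potentials, and a magnetic field generally lifts the Kramers degeneracy, so that $n=1$. Suppose the laser potential is cut off outside a fixed ball around the ion and drives a simple level transversally into the continuum. Then Theorem \ref{t3} holds with $\zeta=Ze^2$. To leading order the momentum of the positrons depends only on the charge and on $\ln(1/\eps)$. The strength and shape of the laser field enter the limit law only through the constant $c$ in $X_\eps$.

Two questions about this proposal are not settled here. A real focus has an extension of order $1/\eps$, which (A1) does not allow. Also, the onset of pair creation, where the peak field exceeds the critical one by an amount that vanishes with $\eps$, lies outside (A3).

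\end{document}
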